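\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\D}{\Delta}
\newcommand{\Dlc}{\Delta_{lc}}
\newcommand{\om}{\omega}
\newcommand{\vp}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\ddc}{dd^c}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\mathrm{id}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}

\begin{document}

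\title[Kähler-Einstein metrics with cone angles beyond $2\pi$]{Kähler-Einstein metrics with Poincaré singularities and cone angles beyond $2\pi$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\D$ be an $\R$-divisor with simple normal crossing support and coefficients at most $1$ on a compact Kähler manifold $X$, with $K_X+\D$ ample. When $\D$ is effective, the Kähler-Einstein metric of $(X,\D)$ is known to have mixed Poincaré and cone singularities. We extend this to small negative coefficients, that is, to cone angles larger than $2\pi$, away from the points where two negative components meet. The model metric has to be twisted. We also show that the extension to the whole range $(-\infty,1]$ is false, even with the twist. It fails along a smooth divisor for every coefficient less than $-1/2$, and at a crossing for every negative coefficient.
\end{abstract}

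\maketitle
\tableofcontents

\section*{Introduction}

Consider an $n$-dimensional compact Kähler manifold $X$ and an $\R$-divisor $\D=\sum a_i\D_i$ with simple normal crossing support and $a_i\le 1$. The coefficients may be negative. We put $X_0=X\setminus\Supp(\D)$ and $\Dlc=\sum_{a_i=1}\D_i$.

In a small chart where $\D=\sum_{j=1}^n a_j[z_j=0]$, some $a_j$ being possibly zero, the usual model metric is
\[
\om_{\rm mod}=\sum_{j=1}^n|\theta_j|^2,\qquad
\theta_j=\frac{dz_j}{|z_j|^{a_j}}\ \text{ if }a_j<1,\qquad
\theta_j=\frac{dz_j}{z_j\log|z_j|^2}\ \text{ if }a_j=1,
\]
where $|\theta|^2$ stands for $i\theta\wedge\bar\theta$. A metric on $X_0$ has \emph{mixed Poincaré and cone singularities} if it is locally quasi-isometric to $\om_{\rm mod}$. The cone angle along $\D_i$ is $2\pi(1-a_i)$.

Assume that $K_X+\D$ is ample. The existence of a Kähler-Einstein metric with these singularities goes back to Kobayashi \cite{Kob} and Tian-Yau \cite{TY} for reduced $\D$; for the conic case see \cite{Bre,JMR,CGP}. Guenancia \cite{Gue} proved it for $a_i\in[1/2,1]$, and Guenancia-P\u aun \cite{GP} for $a_i\in[0,1]$. Later work treats singular pairs \cite{GW} and angles tending to zero \cite{Gue2,Ji}. All these descriptions of the metric require $\D$ to be effective.

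For arbitrary $a_i\le1$ there is still a unique Kähler-Einstein current $\om_\D$, smooth on $X_0$, by Berman-Guenancia \cite{BG}; see Trusiani \cite{Tru} for big classes. When $\D\le0$ it was constructed by Yau \cite{Yau}, who bounded it from above by a smooth form. Guenancia and Wu \cite{GW} determined its potential up to a bounded term, and raised the problem of extending the metric estimates of \cite{Gue,GP} to negative coefficients. They pointed out that even a global reference metric is missing.

The reason is that for $a_1<0$ the form $\om_{\rm mod}$ has a kernel along $(z_1=0)$, and this kernel depends on the coordinates. It has to be one of the unknowns. Near a point where $a_2,\dots,a_n\ge0$, we say that a metric has \emph{twisted} mixed Poincaré and cone singularities if it is quasi-isometric to
\begin{equation}\label{eq:twist}
\om_\lambda=|\theta_1|^2+\sum_{j=2}^n|\theta_j-\lambda_j\,dz_1|^2
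\end{equation}
for some bounded functions $\lambda_j$. If $a_1\ge0$, then $\om_\lambda$ is quasi-isometric to $\om_{\rm mod}$, so this is the usual notion wherever $\D$ is effective.

\begin{thma}
Let $\D^+$ have coefficients in $[0,1]$, with $K_X+\D^+$ ample. Let $E=\sum E_l$ be a reduced divisor having no component in common with $\D^+$, such that $\D^++E$ has simple normal crossing support. There is $b_0>0$ such that for
\[
\D=\D^+-\sum b_lE_l,\qquad 0\le b_l\le b_0,
\]
the Kähler-Einstein metric $\om_\D$ has twisted mixed Poincaré and cone singularities near every point of $X\setminus\Sing(E)$; in particular everywhere if $E$ is smooth. At every point of $E\setminus(\Sing(E)\cup\Dlc)$ it is asymptotic to the flat product cone at a polynomial rate, in the sense of \eqref{eq:rate}.
\end{thma}

One would like such a statement for all coefficients in $(-\infty,1]$. This is impossible.

\begin{thmb}
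Let $b>0$. In each of the following cases there is a projective surface $X$ with a divisor $\D$ of the given form, with simple normal crossing support and $K_X+\D$ ample, having the stated property.
\begin{enumerate}
\item[$(i)$] $\D=-bE$ with $E$ smooth. No metric on $X_0$ has untwisted cone singularities along $\D$.
\item[$(ii)$] $\D=-bE$ with $E$ smooth, provided $b>1/2$. The metric $\om_\D$ does not have twisted cone singularities. At some point of $E$, its blow-up has cone angle $2\pi(1+2b)$.
\item[$(iii)$] $\D=aD-bE$, for any given $a\ne0$ with $a<\min(1,b)$. At some point $o\in D\cap E$, the blow-up of $\om_\D$ is the product of $\CC$ with a single cone of angle $2\pi(1+b-a)$. If $a>0$, then $\om_\D$ does not have twisted cone singularities near $o$. If $a<0$, then $\om_\D$ does not tend to zero at $o$, although $\om_{\rm mod}$ does.
\end{enumerate}
\end{thmb}

The meaning of ``blow-up'' is given in \eqref{eq:blow}. By $(i)$ the twist cannot be dispensed with, and by $(iii)$ the number $b_0$ has to depend on the pair. Our $b_0$ is not explicit, and we do not know whether the conclusion of Theorem A always holds for $\D=-bE$ with $E$ smooth and $b\le1/2$.

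\medskip
Here is an outline of the proof. The Ricci current $-\om_\D+[\D]$ is not bounded below and there is no reference metric, so we do not try to prove a global Laplacian estimate. We work with local potentials instead. In sections \ref{sec:statement} and \ref{sec:local} we show that a potential which is uniformly close to that of a flat cone defines a twisted cone metric. This local result allows an arbitrarily large angle. A cone of angle $2\pi\beta>2\pi$ along $(z=0)$ carries harmonic functions $z^m\bar w$, $1\le m<\beta$, which have subquadratic growth and are not pluriharmonic. We remove them at each scale by a shear $w\mapsto w+q(z)$, and these shears add up to the twist. In section \ref{sec:global} we verify the closeness assumption, uniformly up to the cusps. In section \ref{sec:counter} we run the same iteration on divisors that are close to a double curve, and obtain Theorem B.

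The iteration follows a known scheme, due to Savin \cite{Sav} in the smooth case. Chiu and Székelyhidi \cite{CS} developed it for singular Kähler-Einstein metrics arising as non-collapsed limits with bounded Ricci curvature. We borrow from them the use of barriers near the singular set and the use of automorphisms to absorb harmonic functions. For harmonic functions on products of cones of angle less than $2\pi$, see de Borbon-Edwards \cite{dBE}. Components of an effective divisor that collide in the tangent cone are discussed in \cite{dBS}.

\section{Preliminaries}

\subsection{Notations and definitions}

We write $\ddc=i\partial\bar\partial$. The notation $A\approx B$ means $C^{-1}B\le A\le CB$. For positive forms, $A=(1+O(\ep))B$ means $(1-C\ep)B\le A\le(1+C\ep)B$. A chart is \emph{adapted} if the components of the divisor that meet it are coordinate hyperplanes.

In the situation of \eqref{eq:twist}, put $z=z_1$, assume $b=-a_1\ge0$, and let $\om^+_{\rm mod}=|dz|^2+\sum_{j\ge2}|\theta_j|^2$.

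\begin{lemm}\label{lem:crit}
A metric $\om$ satisfies $\om\approx\om_\lambda$ for some bounded $\lambda$ if and only if
\begin{equation}\label{eq:crit}
\om\le C\om^+_{\rm mod},\qquad \om^n\approx|z|^{2b}(\om^+_{\rm mod})^n,\qquad |z|^b|dz|_\om\approx1 .
\end{equation}
These conditions do not depend on the adapted chart. Both assertions hold pointwise, with uniform control of the constants.
\end{lemm}

\begin{proof}
The conditions hold for $\om_\lambda$. Conversely, complete the square to write $\om=|dz|_\om^{-2}|dz|^2+G(\theta-\lambda\,dz)$, where $G$ is a positive hermitian form in $n-1$ variables. The first condition bounds $G$ from above, and the other two give $\det G\approx1$. So $G\approx\mathrm{Id}$, and the first condition, evaluated on $\partial/\partial z$, bounds $\lambda$.

The first two conditions are intrinsic, and they imply $\om\ge C^{-1}|z|^{2b}\om^+_{\rm mod}$. In particular they imply the third one where $|z|$ is bounded below. If $\xi=ze^h$ is another coordinate defining $(z=0)$, they give $|\xi|^b|d\xi|_\om=|e^h|^{1+b}\big(|z|^b|dz|_\om+O(|z|)\big)$, which settles the case where $|z|$ is small.
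\end{proof}

\subsection{Kähler-Einstein metrics for pairs}

Fix a smooth volume form $dV$, sections $s_i$ defining the $\D_i$, and hermitian metrics with $|s_i|\le e^{-1}$ and curvature $\Theta_i$. Put $\Theta_\D=-\Ric dV+\sum a_i\Theta_i$.

\begin{theo}\label{thm:known}
Assume that $a_i\le1$ and that $K_X+\D$ is ample.
\begin{enumerate}
\item[$(i)$] \cite{BG} There is a unique positive current $\om_\D=\Theta_\D+\ddc\vp_\D$ of full Monge-Ampère mass such that $\om_\D^n=e^{\vp_\D}\prod|s_i|^{-2a_i}dV$. On $X_0$ it is a Kähler metric with $\Ric\om_\D=-\om_\D$.
\item[$(ii)$] \cite[Theorem A]{GW} One has $\vp_\D=-\sum_{a_i=1}\log\log^2|s_i|^2+O(1)$.
\item[$(iii)$] \cite{Gue,GP}, \cite[Theorem B]{GW} If $\D$ is effective, then $\om_\D$ has mixed Poincaré and cone singularities.
\end{enumerate}
\end{theo}

\subsection{\textit{A priori} estimates}

We use the basic theory of bounded psh functions \cite{BT76,BT82}. In particular, the Dirichlet problem with continuous data on a ball has a continuous solution. Also, if $(\ddc u)^n\ge(\ddc v)^n$ on a bounded domain and $\limsup(u-v)\le0$ at the boundary, then $u\le v$. We need three further results.

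\begin{enumerate}
\item[(E1)] \cite{Ko98,Ko08} Let $p>1$. If $0\le f\in L^p$ on a ball, there is a continuous psh function $\psi$ with $(\ddc\psi)^n=f\,dV$ and $-C\|f\|_p^{1/n}\le\psi\le0$. On a compact Kähler manifold, sup-normalized potentials in a fixed Kähler class whose Monge-Ampère densities are bounded in $L^p$ are bounded in a Hölder space.

\item[(E2)] \cite{Sav} Let $u$ be continuous and psh on the unit ball, with $(\ddc u)^n=(\ddc|w|^2)^n$. If $\ep=\sup\big|u-|w|^2\big|$ is small enough in terms of $n$, then $u$ is smooth on the half ball, and $\|u-|w|^2\|_{C^3}\le C_n\ep$ there. Savin's theorem gives a small $C^{2,\alpha}$ norm, and the linear bound then follows from Schauder estimates. See \cite{Wang} for the application to this equation.

\item[(E3)] (Evans-Krylov and Schauder estimates) Kähler metrics on a ball that are uniformly equivalent to the euclidean one, and satisfy $\Ric\om=-\tau\om$ with $0\le\tau\le1$, are bounded in $C^\infty_{\rm loc}$.
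\end{enumerate}

\section{Statement of the local result}\label{sec:statement}

A \emph{model} is $\CC^n$ with coordinates $(z,y,w)$, where $z\in\CC$ and $y,w$ are vectors, together with the potential
\[
P=|z|^{2\beta}+\sum_j|y_j|^{2\gamma_j}+|w|^2 .
\]
Any of the three groups of coordinates may be absent. We fix the $\gamma_j\in(0,1)$ and a number $\beta_0\ge1$ such that
\begin{equation}\label{eq:adm}
\frac1{\beta_0}+\frac1{\gamma_j}>2\quad\text{for all }j,
\end{equation}
and we let $\beta\ge\beta_0$ be close to $\beta_0$. Condition \eqref{eq:adm} holds if $\beta_0=1$, and it is empty if there is no $y$.

We call $z$ and the $y_j$ the \emph{cone coordinates}, and $|z|^\beta$, $|y_j|^{\gamma_j}$ their \emph{radii}. Let $\Sigma$ be the union of their zero sets. Put
\[
B_r=\{P<r^2\},\qquad \mu=(\ddc P)^n=f_P\,dV,\qquad \delta_r(z,y,w)=(r^{1/\beta}z,(r^{1/\gamma_j}y_j)_j,rw).
\]
Here $\om_\lambda$ is normalized by $\om_\lambda=\ddc|z|^{2\beta}+\sum|\theta_j-\lambda_jdz|^2$, where $\theta_j$ runs over the forms $\gamma_j|y_j|^{\gamma_j-1}dy_j$ and the components of $dw$. If $z$ is absent, $\om_\lambda$ means $\ddc P$.

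We fix $p>1$ such that $f_P\in L^{p'}_{\rm loc}$ for some $p'>p$. Constants may depend on $n,\beta_0,\gamma_j,p$. They are chosen to work also for the finitely many \emph{submodels}, obtained by replacing some cone coordinates by flat ones.

\begin{defi}\label{def:flat}
Let $W\ge0$ be a function on $B_1$. A bounded psh function $u$ on $B_1$ is \emph{$\ep$-flat with weight $W$} if $(\ddc u)^n=e^FW\mu$, where $F-\tau u$ is pluriharmonic for some constant $\tau\ge0$, and
\[
|u-P|\le\ep,\qquad \tau\le\ep^{n+2},\qquad |F|\le\ep^{n+2},\qquad \|(W-1)f_P\|_{L^p(B_1)}\le\ep^{n+2}.
\]
\end{defi}

A factor $e^h$ of $W$ with $h$ pluriharmonic can be transferred to $e^F$. We will do this often.

\begin{theo}\label{thm:local}
There are $\ep_1,\alpha,C>0$ with the following property. Let $\beta\in[\beta_0,\beta_0+\ep_1]$ and $\ep\le\ep_1$, and let $u$ be $\ep$-flat with weight $1$ and smooth outside $\Sigma$.
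\begin{enumerate}
\item[$(i)$] On $B_{1/4}\setminus\Sigma$ one has $(1-C\ep)\om_\lambda\le\ddc u\le(1+C\ep)\om_\lambda$ for some $\lambda$ with $|\lambda|\le C\ep$.
\item[$(ii)$] Every point of $B_{1/4}\cap(z=0)$ is the origin of adapted holomorphic coordinates in which, for the corresponding submodel $P'$ and $r=\sqrt{P'}$,
\begin{equation}\label{eq:rate}
\ddc u=(1+O(r^\alpha))\,\om_\lambda,\qquad \lambda=O(r^{\alpha+1-1/\beta}).
\end{equation}
\end{enumerate}
\end{theo}

The exponent in \eqref{eq:rate} comes from the identity
\begin{equation}\label{eq:scale}
r^{2}(\delta_r^{-1})^*\om_\lambda=\om_{r^{1-1/\beta}\lambda}.
\end{equation}
It shows that \eqref{eq:rate} forces $r^{-2}\delta_r^*\ddc u$ to converge to the flat cone as $r\to0$.

\section{Proof of the local result}\label{sec:local}

\subsection{Harmonic functions on the model}\label{ss:harm}

In the coordinates $(|z|^{\beta-1}z,|y_j|^{\gamma_j-1}y_j,w)$, the sets $B_r$ are euclidean balls and $\ddc P$ is quasi-isometric to the euclidean metric. So the Laplacian of any Kähler metric $\om\approx\ddc P$ on the complement of $\Sigma$ is a uniformly elliptic operator in divergence form. The set $\Sigma$ has zero capacity. Hence a bounded function that is smooth outside $\Sigma$, and has bounded (resp. nonnegative) Laplacian there, is a weak $W^{1,2}_{\rm loc}$ solution (resp. subsolution) across $\Sigma$. The De Giorgi-Nash-Moser estimates \cite[Chapter 8]{GT} therefore apply to it.

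\begin{lemm}\label{lem:harm}
Let $\beta=\beta_0$. There are $d>2$ and $C_1$ such that every real function $v$ that is harmonic for $\ddc P$ on $B_1\setminus\Sigma$, with $|v|\le1$, extends continuously to $B_1$ and satisfies
\[
|v-\ell-Q|\le C_1r^d\quad\text{on }B_r,\qquad r\le1/4 .
\]
Here $\ell$ is a pluriharmonic polynomial and
\[
Q=c_0|z|^{2\beta}+\sum c_j|y_j|^{2\gamma_j}+\langle Hw,w\rangle+2\operatorname{Re}\langle q(z),w\rangle,\qquad c_0+\sum c_j+\tr H=0,
\]
with $H$ hermitian and $q$ a vector-valued polynomial such that $q(0)=0$ and $\deg q\le\beta_0$. The coefficients of $Q$ are bounded by $C_1$. If $v$ is even in $z$, so is $q$.
\end{lemm}

\begin{proof}
Continuity follows from the preceding remarks. Denote the cone coordinates by $x_i$, their exponents by $\beta_i$ and their radii by $r_i$. For a multi-index $m$ of integers, let $M_m$ be the product of the $x_i^{m_i}$ with $m_i\ge0$ and the $\bar x_i^{|m_i|}$ with $m_i<0$. It is homogeneous of degree $\sum|m_i|/\beta_i$ under $\delta_r$. Let $V_{m,N}$ be the space of products of $M_m$ with a polynomial in the $r_i^2,w,\bar w$ of degree at most $N$, where $r_i^2$ has degree $2$.

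The Laplacian $L$ maps $V_{m,N+2}$ to $V_{m,N}$. The endomorphism $\phi\mapsto L((1-P)\phi)$ of $V_{m,N}$ is injective by the maximum principle, hence bijective. So every element of $V_{m,N+2}$ agrees on $\partial B_1$ with a harmonic one. By Fourier series in the angles and the Weierstrass theorem, the spaces $V_{m,N}$ span a dense subspace of $L^2(\partial B_1)$. Their homogeneous harmonic elements thus provide an orthonormal basis of eigenfunctions on $\partial B_1$, with finitely many in each bounded range of degrees.

The coefficient of $v\circ\delta_r$ along a basis element of degree $s$ is a bounded solution of an Euler equation in $r$, so it is a multiple of $r^s$. Let $v_2$ be the sum of the terms of degree at most $2$, and let $d$ be the smallest degree larger than $2$. By Parseval's identity, the coefficients of $v_2$ are bounded and the quadratic mean of $v-v_2$ on $B_{2r}$ is $O(r^d)$. Moser's estimate gives the same bound pointwise on $B_r$.

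It remains to list the terms of degree at most $2$. By \eqref{eq:adm} and $\gamma_j<1$, at most one $m_i$ is nonzero. If $m=0$ we get pluriharmonic terms and the first three terms of $Q$, and harmonicity is the trace condition. If $m\neq0$ we get $M_m$, which is pluriharmonic, or $M_m$ times a linear form in $w,\bar w$. The latter requires $|m_i|\le\beta_i$, so $x_i=z$. This gives pluriharmonic terms and the last term of $Q$. Finally $Q$ is determined by $v$, which proves the assertion on parity.
\end{proof}

\subsection{Improvement of flatness}

Let $\mathcal G$ be the group of maps
\[
g(z,y,w)=(t_0z,(t_jy_j)_j,Aw+q(z)),\qquad t_i>0,\qquad t_0^\beta\prod t_j^{\gamma_j}\,|\det A|=1,
\]
where $q$ is a polynomial with $q(0)=0$ and $\deg q\le\beta_0$. These maps preserve $\mu$. We measure $g-\id$ by the size of its coefficients.

\begin{prop}\label{prop:improve}
There is $C_0$ such that for every sufficiently small $\rho>0$ there is $\ep_0>0$ with the following property. Let $\beta\in[\beta_0,\beta_0+\ep_0]$ and $\ep\le\ep_0$. Let $u$ be psh on $B_1$, with
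\[
|u-P|\le\ep,\qquad(\ddc u)^n=f\,dV,\qquad\|f-f_P\|_{L^p(B_1)}\le\ep^{n+1}.
\]
Then there are $g\in\mathcal G$ with $\|g-\id\|\le C_0\ep$ and a pluriharmonic function $\ell$ such that
\[
|u\circ g-\ell-P|\le\ep\rho^2/4\quad\text{on }B_{2\rho}.
\]
If $u$ is even in $z$, then $q$ and $\ell$ can be taken even in $z$.
\end{prop}

\begin{proof}
Take $\rho\le1/20$ with $C_1(3\rho)^d\le\rho^2/8$. It suffices to prove the conclusion along a subsequence of any sequence of data $u_\nu$ with $\ep_\nu\to0$ and $\beta_\nu\to\beta_0$. We omit the index $\nu$, except in
\[
v_\nu=(u-P)/\ep,\qquad |v_\nu|\le1.
\]
By (E1) on a ball containing $B_1$, there is a psh function $\psi\le0$ with $(\ddc\psi)^n=|f-f_P|\,dV$ on $B_1$ and $\sup|\psi|=o(\ep)$. Adding $\psi$ to the smaller function in the comparison principle, we get for every bounded psh function $\Psi$ on a domain $\Omega\Subset B_1$:
\begin{equation}\label{eq:comp}
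\begin{aligned}
(\ddc\Psi)^n\le\mu,\ \ u\le\Psi\text{ at }\partial\Omega\quad&\Longrightarrow\quad u\le\Psi+o(\ep),\\
(\ddc\Psi)^n\ge\mu,\ \ u\ge\Psi\text{ at }\partial\Omega\quad&\Longrightarrow\quad u\ge\Psi-o(\ep).
\end{aligned}
\end{equation}

\medskip\noindent\textbf{Step 1: Convergence outside $\Sigma$.}
Near a point outside $\Sigma$, branches of $z^\beta$ and $y_j^{\gamma_j}$ together with $w$ are coordinates in which $\ddc P$ is euclidean. Let $\mathbb B$ be a small ball in these coordinates, and let $u^t\downarrow u$ be the usual mollifications. Let $\hat u^t$ solve $(\ddc\hat u^t)^n=\mu$ on $\mathbb B$ with boundary values $u^t$. For small $t$ we have $|\hat u^t-P|\le2\ep$. The $\hat u^t$ decrease to a solution $\hat u$ of the same equation. By (E2), $(\hat u-P)/\ep$ is bounded in $C^{2,1}$ on the half ball, so its Laplacian is $O(\ep)$ there.

By \eqref{eq:comp}, $u\le\hat u+o(\ep)$. Conversely, consider the function equal to $\max(\hat u+\psi,u)$ on $\mathbb B$ and to $u$ outside. It is psh near $\overline{\mathbb B}$, as the decreasing limit of the functions built in the same way from $\hat u^t$ and $u^t$. Its Monge-Ampère measure is at least $f\,dV$. By comparison on a slightly larger ball it is at most $u$. Hence $u=\hat u+o(\ep)$.

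It follows that a subsequence of $v_\nu$ converges locally uniformly on $B_1\setminus\Sigma$ to a function $v$ as in Lemma \ref{lem:harm}.

\medskip\noindent\textbf{Step 2: Convergence across $\Sigma$.}
We show that $v_\nu(x_\nu)\to v(x)$ whenever $x_\nu\to x\in B_1$. We argue by induction on the number $j$ of cone coordinates vanishing at $x$, the case $j=0$ being Step 1.

Let $R^2$ be the sum of the squared radii of these $j$ coordinates. Replace the others by flat coordinates $\zeta$ centered at $x$, so that $P-R^2-|\zeta|^2$ is pluriharmonic. Given $\kappa>0$, choose $s$ such that $|v-v(x)|\le\kappa/2$ where $R,|\zeta|\le2s$. For $\eta<s$ put $\Omega=\{R<\eta,\ |\zeta|<s\}$ and
\[
\Psi_\pm=P+\ep v(x)\pm\ep\Big(\kappa+\frac2{s^2}\big(|\zeta|^2+n(\eta^2-R^2)\big)\Big).
\]
For large $\nu$ we have $\Psi_-\le u\le\Psi_+$ near $\partial\Omega$. Along $R=\eta$ this follows from the induction hypothesis, and along $|\zeta|=s$ from $|v_\nu-v(x)|\le2$.

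The eigenvalues of $\ddc\Psi_\pm$ with respect to $\ddc P$ are $1\pm2\ep s^{-2}$, with multiplicity $n-j$, and $1\mp2n\ep s^{-2}$, with multiplicity $j$. Since $nj>n-j$, for large $\nu$ both functions are psh and $(\ddc\Psi_+)^n\le\mu\le(\ddc\Psi_-)^n$. By \eqref{eq:comp},
\[
\limsup|v_\nu(x_\nu)-v(x)|\le\kappa+2n\eta^2/s^2 .
\]
Let $\eta\to0$ and then $\kappa\to0$. We conclude that $v_\nu\to v$ locally uniformly on $B_1$.

\medskip\noindent\textbf{Step 3: Conclusion.}
Let $\ell,Q$ be attached to $v$ by Lemma \ref{lem:harm}, and define
\[
g^{-1}(z,y,w)=\big(e^{\ep c_0/2\beta}z,\ (e^{\ep c_j/2\gamma_j}y_j)_j,\ e^{\ep H/2}w+\ep q(z)\big).
\]
The trace condition says that $g\in\mathcal G$. Also $\|g-\id\|\le C_0\ep$ with $C_0$ determined by $C_1$, and $P\circ g^{-1}=P+\ep Q+o(\ep)$. Therefore
\[
|u-\ep\ell-P\circ g^{-1}|\le\ep\rho^2/8+o(\ep)\quad\text{on }B_{3\rho}.
\]
Composing with $g$ gives the result. In the even case $q$ is even, and we replace the pluriharmonic function by its even part.
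\end{proof}

\subsection{The rescaling process}

We now zoom in on a given point. Call $x$ \emph{centered} if $x\in B_{1/2}$ and $w(x)=0$.

\begin{lemm}\label{lem:step}
For every sufficiently small $\rho\le1/20$ there are $r_*,\ep_0>0$ with the following property. Let $\beta\in[\beta_0,\beta_0+\ep_0]$ and $\ep\le\ep_0$. Let $u$ be $\ep$-flat with weight $W$, and let $x$ be centered. Then there are a submodel $P'$, a local biholomorphism $\Phi:B_1'\to B_1$ sending a centered point to $x$, numbers $r\in[r_*,\rho]$ and $c=1+O(\ep)$, and a psh function $u'$ such that
\[
\ddc u'=c\,r^{-2}\Phi^*\ddc u,\qquad(\ddc u')^n=e^{F'}(W\circ\Phi)\,\mu',
\]
with $F'-\tau'u'$ pluriharmonic and $\tau'\ge0$. Moreover:
\begin{enumerate}
\item[(I)] If $x\in B_{\rho/4}$, then $P'=P$, $r=\rho$ and $\Phi=g\circ T\circ\delta_\rho$. Here $g$ is given by Proposition \ref{prop:improve}, and $T$ is a translation in $w$ of size $O(\ep)$, trivial if $x=0$ or if $z$ is absent. One has
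\[
|u'-P|\le\ep/2,\qquad \tau',\,|F'|\le\tfrac12(\ep/2)^{n+2}.
\]
If $u$ is even in $z$, so is $u'$.
\item[(II)] Otherwise $P'$ has fewer cone coordinates than $P$, and $\Phi^*\ddc P=r^2\ddc P'$. The map $\Phi$ acts coordinate by coordinate, and as $\delta_r$ on $w$ and on the remaining cone coordinates. One has
\[
|u'-P'|\le r_*^{-2}\ep,\qquad\tau',\,|F'|\le\ep^{n+2}.
\]
\end{enumerate}
\end{lemm}

\begin{proof}
(I) Proposition \ref{prop:improve} applies because $\|(e^FW-1)f_P\|_p\le C\ep^{n+2}$. Choose $T$ so that $(gT)^{-1}(x)$ has $w=0$. For small $\ep_0$, the point $\Phi^{-1}(x)$ is centered, and both $T(B_\rho)$ and $\Phi(B_1)$ lie in $B_{2\rho}$. As $P\circ T-P$ is pluriharmonic, $\rho^{-2}u\circ\Phi$ differs by a pluriharmonic function from some $\tilde u$ with $|\tilde u-P|\le\ep/4$. Put
\[
c=e^{-F(0)/n},\qquad u'=c\tilde u,\qquad F'=F\circ\Phi-F(0),\qquad\tau'=\rho^2\tau/c .
\]
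The equation for $u'$ follows from $\Phi^*\mu=\rho^{2n}\mu$. The pluriharmonic function $F-\tau u$ is bounded by $3\ep^{n+2}$ on $B_1$. By the gradient estimate,
\[
|F-F(0)|\le\big(4\rho^2+2\ep+C\rho^{1/\beta}\big)\ep^{n+2}\quad\text{on }B_{2\rho}.
\]
This gives the stated bounds when $\rho$ and $\ep_0$ are small.

(II) Let $r_i=\frac\rho2(4\sqrt n)^{-i}$ and $r_*=r_{n+1}$. One of the $n+1$ intervals $[2r_{i+1},2r_i)$, $1\le i\le n+1$, contains no radius of $x$. Take $r=r_i$ for this $i$. For each cone coordinate $\xi$, of exponent $\gamma$, whose radius at $x$ is at least $2r$, introduce a flat coordinate $w'$ by
\[
\xi=\xi(x)\big(1+r\,|\xi(x)|^{-\gamma}w'\big)^{1/\gamma}.
\]
There is at least one such coordinate, since the largest radius is at least $\rho/(4\sqrt n)=2r_1$. Dilate the other coordinates by $\delta_r$. This defines $\Phi$, and $P\circ\Phi-r^2P'$ is pluriharmonic. The remaining radii of $x$ are less than $r/(2\sqrt n)$, so $x$ comes from a centered point. Take $u'=P'+r^{-2}(u-P)\circ\Phi$, $F'=F\circ\Phi$, $\tau'=r^2\tau$ and $c=1$.
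\end{proof}

\subsection{End of the proof}

We prove Theorem \ref{thm:local}. Fix $\rho$ as in Lemma \ref{lem:step}, and let $x\in B_{1/4}$. After a translation in $w$ and the dilation $\delta_{1/2}$, the point $x$ is centered and $u$ is $4\ep$-flat. Apply Lemma \ref{lem:step} repeatedly. At most $n$ steps are of type (II), so for small $\ep_1$ the process never stops. It produces functions $u_j$ that are $\ep^{(j)}$-flat with weight $1$, where $\ep^{(j)}\le C2^{-j}\ep$.

A step of type (I) multiplies the radii of the marked point by at least $1/(2\rho)$. So after some number $J$ of steps the marked point is the origin. From then on every step has the form $\Phi_j=g_j\delta_\rho$, with $\|g_j-\id\|\le C\ep^{(j)}$.

\medskip\noindent\textit{Proof of $(i)$.}
If $x\notin\Sigma$, no cone coordinate is left after $J$ steps. The later $g_j$ are linear, and their product converges to a map $\id+O(\ep)$. Since $u_J$ is smooth, the forms $\ddc u_j$ converge to a constant form, equal to $(1+O(\ep))\,\ddc u_J(0)$. Since $u_j\to|w|^2$, this form is $\ddc|w|^2$. Hence $\ddc u_J(0)=(1+O(\ep))\ddc|w|^2$.

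We now undo the first $J$ steps at the marked point, starting from $\lambda=0$. By \eqref{eq:scale} and $\beta\ge1$, undoing a dilation or a step of type (II) turns $\om_\lambda$ into some $\om_{\lambda'}$ with $|\lambda'|\le|\lambda|$. Translations have no effect. Finally let $g\in\mathcal G$ with $\|g-\id\|\le\eta$. Then $g^*\theta=M\theta+(0,q'(z))\,dz$ with $M=\mathrm{Id}+O(\eta)$, so that
\begin{equation}\label{eq:shear}
g^*\om_\lambda=(1+O(\eta))\,\om_{\lambda'},\qquad\lambda'=M^{-1}\big(t_0\lambda-(0,q'(z))\big),\qquad|\lambda'|\le(1+C\eta)|\lambda|+C\eta .
\end{equation}
As $\sum\ep^{(j)}\le C\ep$, we obtain $(i)$ at $x$, with a constant independent of $J$.

\medskip\noindent\textit{Proof of $(ii)$.}
Use the coordinates reached after $J$ steps, and renumber so that $J=0$. For $r\le1$, the conjugation $g\mapsto\delta_rg\delta_r^{-1}$ multiplies the coefficient of $z^m$ in $q$ by $r^{1-m/\beta}\le1$, and leaves the other coefficients unchanged. Hence the infinite products
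\[
G_j=g_j\,(\delta_\rho g_{j+1}\delta_\rho^{-1})\,(\delta_{\rho^2}g_{j+2}\delta_{\rho^2}^{-1})\cdots
\]
converge in $\mathcal G$. They satisfy $\|G_j-\id\|\le C2^{-j}$ and $G_0\delta_{\rho^j}=\Phi_0\cdots\Phi_{j-1}G_j$. The product of the constants $c$ converges at the same rate, to some $c_\infty>0$. Apply $(i)$ to $u_j$ and \eqref{eq:shear} to $G_j$. For large $j$ we get
\[
c_\infty\rho^{-2j}(G_0\delta_{\rho^j})^*\ddc u=(1+O(2^{-j}))\,\om_\lambda,\qquad\lambda=O(2^{-j})\quad\text{on }B_{1/8}\setminus\Sigma.
\]
By \eqref{eq:scale} this is \eqref{eq:rate} with $\rho^\alpha=1/2$, in the coordinates given by $G_0$, once $c_\infty$ is absorbed by a dilation. \qed

\section{Proof of Theorem A}\label{sec:global}

In this section $\beta_0=1$, the $\gamma_j$ are among the numbers $1-a_i$ with $0<a_i<1$, and $X_0$ is the complement of $\Supp(\D^++E)$. Write $\om_+=\om_{\D^+}$ and $|b|=\max b_l$. We take $|b|$ so small that $K_X+\D$ is ample. We fix a finite atlas of charts adapted to $\D^++E$, each relatively compact in a larger adapted chart.

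\subsection{Comparing the potentials}

\begin{lemm}\label{lem:c0}
The function $v=\vp_\D-\vp_{\D^+}$ satisfies $-C|b|\le v\le-\sum b_l\log|s_l|^2$ on $X_0$, where $s_l$ defines $E_l$.
\end{lemm}

\begin{proof}
By Theorem \ref{thm:known}, $v$ is bounded and $\om_+$ dominates a Kähler form on $X$. Put $v'=v+\sum b_l\log|s_l|^2\le v$. On $X_0$,
\[
\om_\D=\om_+-\sum b_l\Theta_l+\ddc v=\om_++\ddc v',\qquad\om_\D^n=e^{v'}\om_+^n .
\]
Let $s$ be the product of the sections defining all components of $\D^++E$. Then $\pm\ddc\log|s|^2\le C\om_+$ on $X_0$. For small $\eta>0$, the function $v'+\eta\log|s|^2$ attains its maximum on $X_0$, and there $e^{v'}\le(1+C\eta)^n$. The function $v-\eta\log|s|^2$ attains its minimum on $X_0$, and there $e^v\ge(1-C|b|-C\eta)^n$. Let $\eta\to0$.
\end{proof}

\subsection{Tangent cones in the effective case}

The next lemma is a weak local form of the conic $C^{2,\alpha}$ estimate, for which see \cite{GP,CW}. We include a proof because we apply it to limits taken along the cusps.

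\begin{lemm}\label{lem:cone}
Consider a model without $z$. Let $U$ be bounded and psh near $0$ and smooth outside $\Sigma$, with $\ddc U\approx\ddc P$ and $(\ddc U)^n=e^U\mu$. Then $U$ is continuous. Moreover there are a linear map $L(y,w)=((t_jy_j)_j,Aw)$ with $e^{U(0)}L^*\mu=\mu$, a sequence $r_i\to0$, and pluriharmonic functions $\ell_i$, such that $r_i^{-2}U\circ L\circ\delta_{r_i}-\ell_i\to P$ uniformly on $B_1$.
\end{lemm}

\begin{proof}
Continuity follows from \S\ref{ss:harm}. Put $\om=\ddc U$ and $S=\tr_{\ddc P}\om$. Outside $\Sigma$ we have $S=\sum|V_i|^2_\om$, where the $V_i$ are the holomorphic coordinate vector fields of flat coordinates. The Bochner formula reads
\begin{equation}\label{eq:boch}
\tr_\om\ddc S=\sum|\nabla V_i|^2_\om-\sum\Ric\om(V_i,\bar V_i).
\end{equation}
As $\Ric\om=-\om$, the function $S$ is a bounded subsolution. Let $m(r)=\sup_{B_r}S$, and let $m$ be its limit as $r\to0$. By the weak Harnack inequality \cite[Theorem 8.18]{GT}, the mean of $m(4r)-S$ on $B_{2r}$ is at most $C(m(4r)-m(r))$. So $S\circ\delta_r\to m$ in $L^1_{\rm loc}$.

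By (E3), some sequence $r_i^{-2}\delta_{r_i}^*\om$ converges smoothly on compact subsets of $\CC^n\setminus\Sigma$. The limit $\om_\infty$ has volume form $e^{U(0)}\mu$ and constant trace. By \eqref{eq:boch} its coefficients in flat coordinates are constant. Going around $(y_j=0)$ multiplies $d(y_j^{\gamma_j})$ by $e^{2\pi i\gamma_j}\ne1$, so the off-diagonal coefficients involving $y_j$ vanish. Thus $L^*\om_\infty=\ddc P$ for some $L$ as in the statement.

By dominated convergence, $r_i^{-2}(L\delta_{r_i})^*\om\to\ddc P$ as currents. On a large ball we can therefore choose psh potentials converging to $P$ in $L^1_{\rm loc}$, hence in every $L^q_{\rm loc}$ with $q<\infty$. Their Laplacians for $\ddc P$ are uniformly bounded. By \S\ref{ss:harm} they are locally equicontinuous, so the convergence is uniform on $B_1$.
\end{proof}

\subsection{Almost flat charts}

For a nonzero affine function $\xi$ of $w$, put $\hat\xi=\xi/\sup_{B_1}|\xi|$. The functions $\log|\hat\xi|$ are uniformly bounded in every $L^q(B_1)$, $q<\infty$. Hence, uniformly in the affine functions $\xi_l$,
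\begin{equation}\label{eq:weight}
W=\prod|\hat\xi_l|^{2b_l}\quad\text{satisfies}\quad\|(W-1)f_P\|_{L^p(B_1)}\le C|b| .
\end{equation}

\begin{prop}\label{prop:charts}
For every $\ep>0$ there are $b_0,\Lambda>0$ with the following property. Let $|b|\le b_0$ and $x\in X\setminus\Dlc$. There are a model without $z$ and a local biholomorphism $\Psi$ from $B_1$ to a chart of the atlas, avoiding $\Dlc$ and sending a centered point to $x$, such that:
\begin{enumerate}
\item[$(i)$] $\Psi^{-1}(\Supp\D^+)=\Sigma$ and $\Lambda^{-1}\ddc P\le\Psi^*\om_+\le\Lambda\,\ddc P$;
\item[$(ii)$] the coordinates defining the $E_l$ in this chart pull back to affine functions $\xi_l$ of $w$, with $\Lambda^{-1}\le|d\xi_l|\le\Lambda$;
\item[$(iii)$] $\Psi^*\om_\D=\kappa\,\ddc u$, where $\Lambda^{-1}\le\kappa\le\Lambda$ and $u$ is $\ep$-flat with weight $\prod|\hat\xi_l|^{2b_l}$.
\end{enumerate}
\end{prop}

\begin{proof}
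It suffices to construct $\Psi$, with $\Lambda$ independent of $\nu$, along a subsequence of any sequence $(b^\nu,x_\nu)$ with $b^\nu\to0$. We may assume that $x_\nu$ converges to a point $x_\infty$, and we work in a chart containing $x_\infty$.

Keep as coordinates $y_j$ those that vanish at $x_\infty$ and have coefficient in $(0,1)$. Replace each coordinate $t$ that vanishes at $x_\infty$ and has coefficient $1$ by a quasi-coordinate $w'$, as in \cite{Kob,TY}:
\[
t=t(x_\nu)\,|t(x_\nu)|^{w'},\qquad\frac{|dt|^2}{|t|^2\log^2|t|}=\frac{|dw'|^2}{(1+\operatorname{Re}w')^2}.
\]
Translate all other coordinates so that they vanish at $x_\nu$. Together with the $w'$ they form $w$. We get local biholomorphisms $\Psi_\nu$ on a fixed small polydisc, with $x_\nu=\Psi_\nu(y_\nu,0)$ and $y_\nu\to0$. By Theorem \ref{thm:known}$(iii)$, $\Psi_\nu^*\om_+\approx\ddc P$ uniformly in $\nu$.

Let $\xi_l$ be the pulled back equations of the $E_l$, and put
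\[
U_\nu^+=\log\frac{\Psi_\nu^*\om_+^n}{\mu},\qquad U_\nu=\log\frac{\Psi_\nu^*\om_\D^n}{\prod|\xi_l|^{2b_l}\,\mu}=U_\nu^++v\circ\Psi_\nu+O(|b^\nu|).
\]
These functions are bounded. By the Einstein equation they are potentials for $\Psi_\nu^*\om_+$ and $\Psi_\nu^*\om_\D$ off the divisor, so they extend as psh functions. The $U_\nu^+$ are uniformly bounded. By \S\ref{ss:harm} and (E3), a subsequence of them converges locally uniformly to a function $U$ as in Lemma \ref{lem:cone}. Lemma \ref{lem:c0} shows that $U_\nu\ge U-o(1)$ locally uniformly, and that $U_\nu\to U$ in $L^1_{\rm loc}$. Since $U$ is continuous, Hartogs' lemma gives $U_\nu\le U+o(1)$. So $U_\nu\to U$ locally uniformly.

Take $L$, $r=r_i$ and $\ell_i$ from Lemma \ref{lem:cone}. Put $\Psi=\Psi_\nu L\delta_r$ and $u=r^{-2}U_\nu\circ L\delta_r-\ell_i$. Then $u$ satisfies the equation of Definition \ref{def:flat} with the required weight, with $\tau=\kappa=r^2$, and with
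\[
F=U_\nu\circ L\delta_r-U(0)+2\sum b_l\log\sup_{B_1}|\xi_l\circ L\delta_r| .
\]
Fix $i$ large. For all large $\nu$, the bounds of Definition \ref{def:flat} hold by uniform convergence and \eqref{eq:weight}, and $x_\nu$ comes from a centered point.
\end{proof}

\subsection{End of the proof}

Fix a small $\ep$, to be specified below, and take $b_0$ as in Proposition \ref{prop:charts} and much smaller than $\ep^{n+2}$. Let $K\subset X\setminus\Sing(E)$ be compact. There is $c_K>0$ such that, in each chart of the atlas and at each point of $K$, at most one of the coordinates defining the $E_l$ has modulus less than $c_K$.

Let $x\in K\setminus\Dlc$. Start from the chart of Proposition \ref{prop:charts} and apply Lemma \ref{lem:step} repeatedly. At each step the $\xi_l$ remain affine functions of the flat coordinates, and $|d\xi_l|$ is multiplied by a number in $[r_*/2,1/2]$. Since $r_*/2\le\sup|\hat\xi_l\circ\Phi|\le1$, renormalizing the weight adds $O(|b|)$ to $F$. Also \eqref{eq:weight} continues to hold. So a step of type (I) preserves the flatness parameter, and a step of type (II) multiplies it by $r_*^{-2}$. All functions obtained are therefore $r_*^{-2n}\ep$-flat.

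After a number of steps bounded in terms of $K$ and $\Lambda$, the oscillation of each $\xi_l$ on $B_1$ is at most $c_K/3$. After at most $n$ more steps, the marked point also lies in $B_{\rho/4}$. The resulting chart satisfies $(i)$ and $(ii)$ of Proposition \ref{prop:charts}, and the bound on $\kappa$, with a constant depending on $K$. All the $\xi_l$, except possibly one, which we call $\xi$, satisfy $1/2\le|\hat\xi_l|\le1$. We transfer them from the weight to $F$. There are now two cases.

\begin{enumerate}
\item[$\bullet$] There is no such $\xi$, or the hyperplane $(\xi=0)$ is at distance at least $1/10$ from $w=0$. On $B_{1/20}$ we can transfer the whole weight to $F$. After the dilation $\delta_{1/20}$, the marked point lies in $B_{1/4}$.
\item[$\bullet$] This distance is less than $1/10$. Move the origin to the nearest point of the hyperplane, and make a unitary change of $w$ so that $\xi$ is a multiple of one coordinate, which we call $z$. Let $\beta=1+b_l$, where $\xi=\xi_l$. Replacing $|z|^2$ by $|z|^{2\beta}$ changes $P$ by $O(|b|)$, and $W\mu$ is the measure of the new model times a constant $e^{O(|b|)}$. After the dilation $\delta_{1/2}$, the marked point lies in $B_{1/4}$, because $1/10+\rho/4<1/8$.
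\end{enumerate}

In both cases we get a function that is smooth outside $\Sigma$ and $C'\ep$-flat with weight $1$, where $C'$ does not depend on $\ep$, $K$ or $x$. We choose $\ep$ with $C'\ep\le\ep_1$ and $r_*^{-2n}\ep\le\ep_0$. In particular $\ep$ and $b_0$ are independent of $K$.

Let $x\in X_0$ and apply Theorem \ref{thm:local}$(i)$. In the first case $\om_\D\approx\om_+$ at $x$, and all the equations of the $E_l$ are bounded below at $x$. In the second case we get \eqref{eq:crit} at $x$ for the component $E_l$. The constants are uniform for $x\in K\cap X_0$, so Lemma \ref{lem:crit} gives the first assertion of Theorem A. If $x\in E$, we are in the second case, and Theorem \ref{thm:local}$(ii)$ gives the second assertion. \qed

\section{Failure of cone singularities}\label{sec:counter}

We now prove Theorem B. The prototype is the pull-back of the euclidean metric by the Whitney cusp $(z,w)\mapsto(z^3-3zw,w)$. It has angle $4\pi$ along the smooth curve $z^2=w$, except at the origin, where the local degree is $3$. We show that this behaviour occurs on compact surfaces, and for non-integral coefficients.

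\subsection{The examples}

We treat two cases together:
\[
\begin{array}{lll}
\text{case }(ii):&k=2,&\text{one exponent }b_1=b>1/2;\\
\text{case }(iii):&k=1,&\text{two exponents }b_1=b,\ b_2=-a.
\end{array}
\]
Put $\bar b=\sum b_i>0$ and $\beta=\beta_0=1+k\bar b$. The hypotheses give
\begin{equation}\label{eq:key}
\beta>k .
\end{equation}

Let $\pi:Y\to\mathbb P^1$ and $\pi':Y'\to\mathbb P^1$ be double covers by curves of genus larger than $1+\bar b$. We require that $\infty$ be a branch value of neither, that $0$ not be a branch value of $\pi'$, and that $0$ be a branch value of $\pi$ exactly when $k=2$. On $X=Y\times Y'$ consider the curves
\[
E_1^t=\{\pi=t\pi'\},\qquad E_2^t=\{\pi=-t\pi'\},
\]
the second one being used only when $k=1$. For small $t\neq0$, the maps $\pi$ and $\pm t\pi'$ have no common branch value, so these curves are smooth. If $k=1$ they meet transversally, at the points where $\pi=\pi'\in\{0,\infty\}$. They are cut out by sections $s_i^t$ of the ample line bundle $\pi^*\mathcal O(1)\boxtimes\pi'^*\mathcal O(1)$. Put $\D_t=-\sum b_iE_i^t$. By the choice of the genera, $K_X+\D_t$ is ample. We will take $E=E_1^t$ and $D=E_2^t$ with $t$ small.

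\subsection{The twist is necessary}

For $(i)$, take $X$ and $E=E_1^t$ as above, with genera larger than $1+b$. Suppose that a metric $\om$ is quasi-isometric to $|z|^{2b}|dz|^2+|dw|^2$ in some adapted chart around each point of $E$. A continuous vector field $V$ satisfies $|V|_\om\to0$ at $x\in E$ if and only if $V(x)\in\CC\,\partial/\partial z$. So these lines do not depend on the chart. They form a holomorphic subbundle of $T_X|_E$ isomorphic to the normal bundle of $E$, which has positive degree. This is impossible, since $T_X|_E$ is a sum of two line bundles of nonpositive degree.

For angles less than $2\pi$, the splitting of the normal sequence appears instead as a necessary condition for bounded curvature \cite{dB}.

\subsection{The cone angle can jump}

We prove $(ii)$ and $(iii)$. Let $o$ be a point where $\pi=\pi'=0$. Take coordinates at $o$ with $z^k=\pi$ and $w=\pi'$, so that $E_i^t=(z^k\mp tw=0)$. We use the model $P=|z|^{2\beta}+|w|^2$. In case $(iii)$ we choose $p$ with $pa<1$.

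Let $\mathcal W(\eta)$ be the set of weights
\[
W=\prod_i\Big|1+\frac{w\,\sigma_i}{z^k}\Big|^{2b_i},\qquad\sigma_i\text{ holomorphic on }B_2,\quad|\sigma_i|\le\eta .
\]
Where $|z|^k\ge\eta^{1/2}$ we have $W=1+O(\eta^{1/2})$. The rest of $B_1$ has volume $O(\eta^{1/k})$. The density $Wf_P$ is a fixed multiple of $\prod|z^k+w\sigma_i|^{2b_i}$, and for small $\eta$ it is uniformly bounded in $L^{p'}(B_1)$ for some $p'>p$. This is clear if all $b_i>0$; if $b_2=-a<0$, use $z+w\sigma_2$ as a coordinate in place of $z$. By Hölder's inequality, $\|(W-1)f_P\|_p\le C\eta^\kappa$ for some $\kappa>0$. So we can fix $M\ge4$ such that, for all small $\ep$, every $W\in\mathcal W(\ep^M)$ satisfies the bound on the weight in Definition \ref{def:flat}.

By \eqref{eq:key} we can choose $\rho$ in Lemma \ref{lem:step} so small that
\begin{equation}\label{eq:rho}
2\rho^{1-k/\beta}\le2^{-M}.
\end{equation}
We then fix a small $\ep$.

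\medskip\noindent\textbf{Step 1: The first scale.}
Choose product data in Theorem \ref{thm:known}, with $\Theta=\Theta_{\D_t}$ Kähler and independent of $t$. The potentials satisfy
\[
(\Theta+\ddc\vp_t)^2=e^{\vp_t}f_t\,dV,\qquad f_t=\prod|s_i^t|^{2b_i}.
\]
As $t\to0$, the $f_t$ converge almost everywhere to $f_0$. They are bounded in $L^p$: when $b_2<0$, this is because the curves $E_2^t$ have local equations $\zeta_1+t\phi(\zeta_2)$ or $\zeta_1\zeta_2+t$, up to units. Since $\int e^{\vp_t}f_t\,dV$ is constant, $\sup\vp_t$ is bounded below. It is bounded above by compactness of normalized $\Theta$-psh functions and Fatou's lemma. By (E1) and uniqueness, $\vp_t\to\vp_0$ uniformly.

Near $o$, the metric $\om_{\D_t}$ has a potential $U_t$, equal to $\vp_t$ plus a fixed smooth function, with
\[
(\ddc U_t)^2=e^{U_t}\prod\big|1\mp tw/z^k\big|^{2b_i}\,\mu .
\]
If $k=2$, then $U_t$ is even in $z$, because the involution of $Y$ preserves $\D_t$, hence $\om_{\D_t}$.

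The function $f_0$ is the product of a function on $Y$ and a function on $Y'$. By uniqueness, the solution at $t=0$ is a product metric. Thus $\ddc U_0=h_1(z)\,\ddc|z|^{2\beta}+h_2(w)\,\ddc|w|^2$ with $h_1,h_2$ continuous and positive. Let $L$ be the diagonal linear map that normalizes $h_1(0)$ and $h_2(0)$ to $1$. Taking logarithmic potentials in each variable, we see that $r^{-2}U_0\circ L\delta_r$ tends to $P$ uniformly on $B_1$, modulo pluriharmonic functions. These can be taken even if $k=2$.

Fix $r$ small, and then $t\ne0$ small. In the chart $L\delta_r$, the metric $r^{-2}\om_{\D_t}$ has a potential $u_0$ that is $\ep$-flat with weight in $\mathcal W(\ep^M)$, and even in $z$ if $k=2$.

\medskip\noindent\textbf{Step 2: The iteration.}
Apply Lemma \ref{lem:step}(I) to $u_0$ with $x=0$. We get
\[
\Phi(z,w)=\big(t_0\rho^{1/\beta}z,\ A\rho w+q(\rho^{1/\beta}z)\big).
\]
The polynomial $q$ is divisible by $z^k$, since $q(0)=0$ and $q$ is even when $k=2$. Therefore
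\begin{equation}\label{eq:pull}
(z^k+w\sigma_i)\circ\Phi=(t_0\rho^{1/\beta})^k\,H_i\,(z^k+w\sigma_i'),
\end{equation}
where
\[
H_i=1+(\sigma_i\circ\Phi)\,\frac{q(\rho^{1/\beta}z)}{(t_0\rho^{1/\beta}z)^k}=1+O(\ep^{M+1}),\qquad
\sigma_i'=\frac{A\rho^{1-k/\beta}}{t_0^kH_i}\,\sigma_i\circ\Phi
\]
are holomorphic on $B_2$. By \eqref{eq:rho}, $|\sigma_i'|\le(\ep/2)^M$. We transfer $\prod|H_i|^{2b_i}$ from $W\circ\Phi$ to $e^{F'}$, for which the bound in (I) leaves room. The new function $u_1$ is $(\ep/2)$-flat with weight in $\mathcal W((\ep/2)^M)$, and it is even if $k=2$.

So the process continues indefinitely. Composing the maps, we get holomorphic embeddings $\Psi_j:B_1\to X$ with $\Psi_j(0)=o$, whose images shrink to $o$, and constants $c_j\to c_\infty>0$, such that $\om=\om_{\D_t}$ satisfies
\begin{equation}\label{eq:blow}
c_j\,\rho^{-2j}\,\Psi_j^*\om=\ddc u_j,\qquad u_j\longrightarrow|z|^{2\beta}+|w|^2\quad\text{uniformly on }B_1 .
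\end{equation}
This is the assertion on blow-ups: $\beta=1+2b$ in case $(ii)$, and $\beta=1+b-a$ in case $(iii)$.

\medskip\noindent\textbf{Step 3: Conclusion.}
Let $\xi$ be any local equation of $E$ at $o$. By \eqref{eq:pull}, along a subsequence the functions $\rho^{-jk/\beta}\,\xi\circ\Psi_j$ converge locally uniformly to $Hz^k$, with $H$ holomorphic and nowhere zero. Let $\chi\ge0$ be a nonzero test function on $B_1\setminus\Sigma$. Along this subsequence, \eqref{eq:blow} gives
\[
\frac{\int\chi\,\Psi_j^*\big(|\xi|^{2b}\,i\,d\xi\wedge d\bar\xi\wedge\om\big)}{\int\chi\,\Psi_j^*\om^2}\approx\rho^{2js},\qquad s=\frac{k(1+b)}\beta-1 .
\]
Up to a constant factor, the left-hand side is an average of $|\xi|^{2b}|d\xi|_\om^2$ over points tending to $o$. In case $(ii)$ we have $s=1/\beta$, and in case $(iii)$ we have $s=a/\beta$. So in case $(ii)$, and in case $(iii)$ with $a>0$, the function $|\xi|^b|d\xi|_\om$ has no positive lower bound near $o$. By Lemma \ref{lem:crit}, $\om$ does not have twisted cone singularities there.

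Finally, $\Psi_j$ sends $\partial/\partial w$ to $\rho^jA_j\,\partial/\partial w$, where the constants $A_j$ have a nonzero limit. If $|\partial/\partial w|_\om$ tended to $0$ at $o$, the coefficient of $|dw|^2$ in $\ddc u_j$ would tend to $0$. This contradicts \eqref{eq:blow}, and proves the assertion for $a<0$. \qed

\subsection{Remarks}

In Theorem A, consider the points of $E_l$ that lie on no other component, and assume $b_l>0$. By \eqref{eq:rate}, $\om_\D$ extends continuously to them, with a one-dimensional kernel transverse to $E_l$. The metric thus selects a continuous splitting of the normal sequence. Theorem A applies, with $\D^+=0$ and $b$ small, to the surface used for Theorem B$(i)$, and there this splitting cannot be holomorphic.

The value $1/2$ in Theorem B$(ii)$ comes from \eqref{eq:key}. On the cone of angle $2\pi(1+2b)$, the function $z^2$ has degree $2/(1+2b)$ and $w$ has degree $1$. So the parabola $z^2=tw$ tends to a double line under rescaling exactly when $b>1/2$. For a smooth divisor with $b\le1/2$, our argument gives no counterexample.

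\end{document}
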